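\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The Logvinenko--Sereda constant]{Asymptotics of the Best Constant in the Logvinenko--Sereda Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the best constant in the inequality $\int_\bbR|f|^p\le\Lambda\int_E|f|^p$, $0<p<\infty$, where $f$ is band-limited and $E$ ranges over all thick subsets of $\bbR$ of a given density and scale. We find its exact asymptotics as the bandwidth tends to infinity through integer multiples of the Nyquist frequency of that scale. At these bandwidths we also determine it, uniformly in all parameters, up to a factor depending only on $p$. The upper bounds hold for every bandwidth. Periodic sets are asymptotically extremal.
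\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For $0<p<\infty$ and $\sigma>0$, let $PW^p_\sigma$ be the space of entire functions of exponential type at most $\sigma$ that lie in $L^p(\bbR)$. A \emph{window} is a closed interval of length $\pi$. Given $0<\gamma<1$, a measurable set $E\subset\bbR$ is \emph{thick} if $|E\cap I|\ge\gamma\pi$ for every window $I$. Let $\Lambda_p(\sigma,\gamma)$ be the least constant such that
\begin{equation}\label{1.1}
\int_\bbR|f|^p\,dx\le\Lambda_p(\sigma,\gamma)\int_E|f|^p\,dx
\end{equation}
for all thick $E$ and all $f\in PW^p_\sigma$. The length $\pi$ is only a normalization: for windows of length $a$, the best constant is $\Lambda_p(\sigma a/\pi,\gamma)$.

That $\Lambda_p$ is finite is a classical uncertainty principle, due to Paneah \cite{Pa}, Katsnelson \cite{Ka} and Logvinenko--Sereda \cite{LS}. Its size matters in signal recovery \cite{DL} and in control theory \cite{EV}. The standard quantitative form is Kovrijkine's \cite{Ko}, which for $p\ge1$ reads
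\[
\Lambda_p(\sigma,\gamma)\le(300/\gamma)^{66\pi p\sigma+2}.
\]
He also showed that, with a larger base, the coefficient $66\pi$ can be lowered to any number above $\pi(1+e)$, and that it cannot be lowered below $1/2$. The large sieve bounds of Donoho--Logan \cite{DL} are much more precise, but for $p=2$ and large $\sigma$ they give \eqref{1.1} only when $1-\gamma$ is less than about $1/\sigma$. Reznikov \cite{Re} found sharp constants for two special types of sets. Recently, the extremal problem has been solved when the \emph{total} measure of the omitted set is prescribed, on the line or on the circle; see Abreu--Speckbacher \cite{AS} and \cite{Rem}. In \eqref{1.1}, the omitted set may have infinite measure and need not be periodic.

The closest earlier work concerns the sup norm. Throughout, we put
\begin{equation}\label{1.2}
b=\frac{(1-\gamma)\pi}2,\qquad h=\log\cot\frac{\pi\gamma}4.
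\end{equation}
Baernstein \cite{B88} and Fryntov \cite{Fr}, solving a problem of Levin on subharmonic majorants, showed that a periodic set is the worst thick set. Their theorem gives $\sup_\bbR|f|\le e^{\sigma h}\sup_E|f|$, and one can deduce from it that $\log\Lambda_p\sim p\sigma h$. Our goal is to find $\Lambda_p$ itself rather than its logarithm.

Section \ref{s2} collects formulae for the periodic set. Section \ref{s3} extends the Baernstein--Fryntov theorem to functions that are small on $E$ only in an integral sense, and derives upper bounds. Section \ref{s4} gives examples. Together they prove the following.

\begin{theorem}\label{T1.1}
Let $0<p<\infty$ and $0<\gamma<1$.

{\rm(a)} For every $\sigma>0$,
\[
\Lambda_p(\sigma,\gamma)\le1+\frac{150\,(1+h)\,e^{p\sigma h}}{\cos b\,\sqrt{p\sigma\sin b}}.
\]

{\rm(b)} Let $Q=\gamma^{-1}\bigl(1+p\sigma(1-\gamma)\bigr)^{-1/2}e^{p\sigma h}$. There are $c_p,C_p>0$, depending only on $p$, such that $\Lambda_p(\sigma,\gamma)\le C_pQ$ for all $\sigma\ge1$, and $\Lambda_p(\sigma,\gamma)\ge c_pQ$ for all integers $\sigma\ge1$.
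\end{theorem}

Section \ref{s5} proves our main result. It involves the constant
\[
\kappa_p=\int_0^1|2\sin\pi s|^p\,ds=\frac{\Gamma(1+p)}{\Gamma(1+p/2)^2}.
\]

\begin{theorem}\label{T1.2}
Let $0<p<\infty$ and $0<\gamma<1$. As $n\to\infty$ through the integers,
\begin{equation}\label{1.3}
\Lambda_p(n,\gamma)\sim\frac{A}{\sqrt{pn}}\Bigl(\cot\frac{\pi\gamma}4\Bigr)^{pn},
\qquad A=\frac{(1+\sin b)^2}{\kappa_p\cos b\,\sqrt{2\pi\sin b}}.
\end{equation}
As $\sigma\to\infty$ through the reals, $\limsup\sqrt{p\sigma}\,e^{-p\sigma h}\Lambda_p(\sigma,\gamma)=A$.
\end{theorem}

\begin{remarks}
1. For $p=2$, the theorem and Section \ref{s4} show that $\Lambda_2(n,\gamma)\sim1/\mu_n$, where $\mu_n$ is the least eigenvalue of Slepian's prolate matrix \cite{Sl},
\[
\Bigl[\frac{\sin\pi\gamma(j-k)}{\pi(j-k)}\Bigr]_{j,k=0}^n.
\]

2. Since $\Lambda_p$ increases with $\sigma$, the $\liminf$ over real $\sigma$ is at least $e^{-ph}A$. We do not determine the dependence on the fractional part of $\sigma$. Nor do we prove that periodic sets are exactly extremal for a fixed $n$.

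3. The star function is due to Baernstein \cite{B74}, and its use for thick sets comes from \cite{B88,Fr}. The shape of $A$, a Szeg\H{o} function times an oscillation factor, is familiar from extremal polynomials, and Example \ref{E4.2} follows that theory; see Widom \cite{W}. In Section \ref{s5} we replace $E$ by a sublevel set of $|f|$ and use the harmonic measure of the new set. This device is used for residual polynomials in \cite[Section 3]{CSZ}.
\end{remarks}

\section{The Periodic Set}\label{s2}

Let
\[
\fre=\bigcup_{k\in\bbZ}[k\pi+b,(k+1)\pi-b],\qquad\Omega=\bbC\setminus\fre,\qquad\ell=\sin b\cos b.
\]
The components of $\fre$ are called \emph{bands}. Every window meets $\fre$ in measure $\gamma\pi$. Note that $\cosh h=1/\cos b$ and $\tanh h=\sin b$. Define $B$ on $\Omega$ by
\[
\frac{\cos z}{\cos b}=\frac{B(z)+B(z)^{-1}}2,\qquad|B(z)|<1,
\]
and put $M=-\log|B|$ on $\Omega$ and $M=0$ on $\fre$. Then $M$ is continuous, even, $\pi$-periodic and harmonic on $\Omega$. Also $M(0)=h$ and, with $z=x+iy$,
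\[
|y|\le M(z)\le|y|+h.
\]
The mean of $M-|y|$ over a period does not depend on $y$. Letting $y\to\infty$ gives
\begin{equation}\label{2.1}
\int_{-b}^bM\,dx=\pi\log\cosh h\ge\pi(h-1).
\end{equation}

For $0\le x<b$ we have $-M'(x)=\sin x\,(\sin^2b-\sin^2x)^{-1/2}\ge\tan x/\sin b$. Hence $M(x)\le h-x^2/(2\sin b)$ on $(-b,b)$, with equality up to $O(x^4)$. It follows that, for $\tau>0$,
\begin{equation}\label{2.2}
\int_{-b}^be^{\tau M}dx\le e^{\tau h}\min\Bigl(2b,\sqrt{2\pi\sin b/\tau}\Bigr),
\end{equation}
and the two sides are asymptotically equal as $\tau\to\infty$.

Let $\omega_z$ be harmonic measure for $\Omega$, viewed as a measure on $\fre$. Let $w$ be the density of $\sum_k\omega_{k\pi}$. It is even and $\pi$-periodic, with integral $1$ over each band. To compute it, put
\[
\xi=B^2,\qquad r=\xi(0)=e^{-2h}=\frac{1-\sin b}{1+\sin b}.
\]
On the band $[b,\pi-b]$, write $\cos x=\cos b\cos\theta$ with $0\le\theta\le\pi$. The boundary values of $\xi$ are $e^{\pm2i\theta}$, and
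\begin{equation}\label{2.3}
\sin\theta=\tfrac12|1-\xi|,\qquad\sin x=\frac{|1-r\xi|}{1+r},\qquad\frac{dx}{d\theta}=\frac{\cos b\sin\theta}{\sin x}.
\end{equation}
An even $\pi$-periodic function $\psi$ on $\fre$ is a function of $\operatorname{Re}\xi$. So its harmonic extension
\[
\Psi(z)=\int\psi\,d\omega_z
\]
is a Poisson integral on the unit disk, evaluated at $\xi(z)$. In particular, $w\,dx=\pi^{-1}(1-r^2)|1-r\xi|^{-2}d\theta$. By \eqref{2.3}, $w=|D(\xi)|$, where
\[
D(\xi)=\frac{2(1-r)}{\pi\cos b\,(1-\xi)(1-r\xi)}.
\]
Since $D$ is outer,
\begin{equation}\label{2.4}
\exp\int\log w\,d\omega_0=D(r)=\frac{(1+\sin b)^2}{2\pi\ell},\qquad A=\frac{\sqrt{2\pi\sin b}\,D(r)}{\kappa_p}.
\end{equation}
The function $w$ is bounded below and has inverse square root singularities at the band edges. Projecting a measurable set $S\subset\fre$ to $\bbR/\pi\bbZ$, we get
\begin{equation}\label{2.5}
\omega_{k\pi}(S)\le C_\gamma|S|^{1/2}.
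\end{equation}

If $\psi\ge0$ and $|x|<b$, then $r\le\xi(x)<1$, and Harnack's inequality in the disk gives
\[
\Psi(x)\le\frac{\coth M(x)}{\coth h}\Psi(0)=\frac{\Psi(0)}{\sqrt{1-\tan^2x/\tan^2b}}\le\frac{\Psi(0)}{\sqrt{1-x^2/b^2}}.
\]
Therefore
\begin{equation}\label{2.6}
\int_{-l}^l\Psi\,dx\le\pi l\,\Psi(0),\qquad0\le l\le b.
\end{equation}

One choice of $\psi$ will recur, namely $\psi_0(x)=-\log(1-\tan^2b\cot^2x)$. It is nonnegative and decreases on $(b,\pi/2]$. By convexity, $\tan b\cot x\ge1-(x-b)/\ell$ there. Also $e^{-\psi_0}=\sin^2\theta/\sin^2x$. With \eqref{2.3}, these two facts give
\begin{equation}\label{2.7}
\psi_0(x)\ge\log^+\frac\ell{2(x-b)}\quad(b<x\le\pi/2),\qquad\int\psi_0\,d\omega_0=\log4.
\end{equation}

\section{A Comparison Theorem and Upper Bounds}\label{s3}

Let $\calU_\tau$ be the class of subharmonic functions $U$ on $\bbC$ such that $e^U$ is continuous, $U-\tau|y|$ is bounded above, and $U\to-\infty$ as $|x|\to\infty$, uniformly for bounded $y$. By the Plancherel--P\'olya theory \cite[Chapter 6]{Boas}, $p\log|f|\in\calU_{p\sigma}$ for nonzero $f\in PW^p_\sigma$.

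Let $\calV_\tau$ be the class of continuous subharmonic $v\ge0$ such that $v-\tau|y|$ is bounded above and the support of $v$ meets each horizontal strip in a bounded set. If $U\in\calU_\tau$, then $U^+\in\calV_\tau$.

\begin{definition}
A measurable set is \emph{admissible} if it lies in some window. For $0\le l\le\pi/2$ and $y\in\bbR$, let
\[
v^*(l+iy)=\sup\Bigl\{\int_Sv(x+iy)\,dx:\ S\text{ admissible},\ |S|=2l\Bigr\}.
\]
For a window $I$, let $v_I^\#$ be the nonincreasing function on $[0,\pi/2]$ with $2|\{v_I^\#>s\}|=|\{x\in I:v(x)>s\}|$. Thus $v^*(l)=\sup_I2\int_0^lv_I^\#$.
\end{definition}

The first lemma is the basic property of star functions \cite{B74,B88,Fr}. We include a proof.

\begin{lemma}\label{L3.1}
If $v\in\calV_\tau$, then $v^*$ is continuous, Lipschitz in $l$ for fixed $y$, and subharmonic for $0<l<\pi/2$.
\end{lemma}

\begin{proof}
On each horizontal strip, $v$ is continuous with compact support. This gives the first two claims and shows that the supremum is attained. Let $S$ be extremal at $l+iy$, where $0<l<\pi/2$. Translate so that $S\subset[0,\pi]$ and $\operatorname{ess\,inf}S=0$. We claim that, for all small $\delta>0$, the set
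\[
T_\delta=\{x\in S:x+2\delta\in[0,\pi]\setminus S\}
\]
has measure at least $2\delta$. If $S$ is a.e.\ a finite union of intervals, look at the right end of the first one. Otherwise there are points $a_1<c_1<a_2<c_2$ in $(0,\pi)$, where the $a_i$ are density points of $S$ and the $c_i$ are density points of its complement. Then
\[
|T_\delta\cap[a_i,c_i]|\ge\int_{a_i}^{c_i}\bigl(1_S(x)-1_S(x+2\delta)\bigr)dx=2\delta-o(\delta),\qquad i=1,2,
\]
which proves the claim.

Choose $T\subset T_\delta+\delta$ with $|T|=2\delta$, and put $S_+=(S-\delta)\cup T$ and $S_-=(S+\delta)\setminus T$. These lie in $[-\delta,\pi-\delta]$ and $[\delta,\pi+\delta]$, respectively. They have measures $2(l\pm\delta)$, and $1_{S_+}+1_{S_-}=1_{S-\delta}+1_{S+\delta}$. So, for all $y'$,
\[
\int_S\bigl[v(x+\delta+iy')+v(x-\delta+iy')\bigr]dx\le v^*(l+\delta+iy')+v^*(l-\delta+iy').
\]
Take $\delta=\rho\cos\phi$ and $y'=y+\rho\sin\phi$ with $\rho$ small, and integrate over $|\phi|<\pi/2$. The submean inequality for $v$ then gives the one for $v^*$.
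\end{proof}

From now on, $\Sigma$ is the slit strip $\{0<\operatorname{Re}z<\pi/2\}\setminus[b,\pi/2)$.

\begin{theorem}[Comparison Theorem]\label{T3.2}
Let $\psi\ge0$ be continuous and nonincreasing on $(b,\pi/2]$. Extend it to $\fre$ as an even $\pi$-periodic function, and assume $c:=\frac\pi2\Psi(0)<\infty$. Let $v\in\calV_\tau$, and suppose each window $I$ satisfies at least one of
\begin{equation}\label{3.1}
v_I^\#\le\psi\ \text{ a.e.\ on }(b,\pi/2],\qquad\quad\int_Iv\,dx\le\tau\int_{-b}^bM\,dx.
\end{equation}
Then
\begin{equation}\label{3.2}
v^*(l+iy)\le\int_{-l}^l(\tau M+\Psi)(x+iy)\,dx.
\end{equation}
Moreover, $v\le\tau h+c$ on $\bbR$, and for every $\lambda>0$ and admissible $S$ with $|S|\le2b$,
\begin{equation}\label{3.3}
\int_Se^{\lambda v}dx\le e^{\lambda c}\int_{-b}^be^{\lambda\tau M}dx.
\end{equation}
\end{theorem}

\begin{remark}
The case $\psi=0$ is the theorem of Baernstein and Fryntov. What matters for us is that $c$ does not depend on $\tau$. Simply discarding the part of $E$ where $v$ is large would change $\gamma$, and so produce an error proportional to $\tau$.
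\end{remark}

\begin{proof}
Replacing $\psi$ by $\min(\psi,\sup_\bbR v)$, we may assume that $\Psi$ is bounded and continuous on $\bbC$. Let $\beta(l+iy)$ be the right side of \eqref{3.2}, and let $Z=v^*-\beta$. Since $\beta$ is harmonic on $\Sigma$, $Z$ is subharmonic there. It is continuous on $\overline\Sigma$, and it is bounded above because $M\ge|y|$.

We examine $Z$ on $\partial\Sigma$. It vanishes for $l=0$. For $b\le l\le\pi/2$ we have $\beta(l)=\beta(b)+2\int_b^l\psi$, so \eqref{3.1} gives
\[
Z(l)\le\max(0,Z(b)).
\]
The Phragm\'en--Lindel\"of principle, applied in each half-plane to $z\mapsto\int_0^\pi v(x+z)\,dx$, gives $v^*(\frac\pi2+iy)\le v^*(\frac\pi2)+\pi\tau|y|$. For $\beta$ this relation is an equality, by periodicity. Hence $Z(\frac\pi2+iy)\le Z(\frac\pi2)$. The maximum principle now shows that $Z\le\max(0,Z(b))$ everywhere.

Suppose $Z(b)>0$. Then $Z(b)-Z$ is superharmonic and strictly positive on $\Sigma$. Open the slit at its tip by the map $\sqrt{b-z}$. Hopf's lemma gives $Z(b)-Z(l)\ge c'\sqrt{b-l}$ as $l\uparrow b$, with $c'>0$. This is impossible, since $Z$ is Lipschitz in $l$. So $Z\le0$, which is \eqref{3.2}.

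By \eqref{3.2} and \eqref{2.6}, $\int_0^lv_I^\#\le\int_0^l(\tau M+c)$ for $l\le b$. Letting $l\downarrow0$ gives $v\le\tau h+c$. The majorization inequality of Hardy, Littlewood and P\'olya says that the same relation implies $\int_0^b\Phi(v_I^\#)\le\int_0^b\Phi(\tau M+c)$ for every increasing convex $\Phi$. This gives \eqref{3.3}.
\end{proof}

\begin{proposition}\label{P3.3}
Let $E$ be thick, $U\in\calU_\tau$, and $I$ a window.

{\rm(a)} We have
\[
\int_{I\setminus E}e^U\le\frac{2^\pi}\ell\int_{-b}^be^{\tau M}\int_Ee^U.
\]

{\rm(b)} There are $h_0$ and $C_p$, depending only on $p$, such that if $h\ge h_0$ and $\tau\ge p$, then
\[
\int_{I\setminus E}e^U\le\frac{C_p\,e^{\tau h}}{h\,\ell\sqrt\tau}\int_Ee^U.
\]
\end{proposition}

\begin{remark}
Part (b) only serves to remove the factor $1+h$ in Theorem \ref{T1.1}(b). It is not needed for Theorem \ref{T1.2}.
\end{remark}

\begin{proof}
(a) If $\int_{E\cap I}e^U\le\ell$, then $|\{x\in I:U>s\}|\le2b+\ell e^{-s}$. By \eqref{2.7},
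\begin{equation}\label{3.4}
\int_{E\cap I}e^U\le\ell\quad\Longrightarrow\quad(U^+)_I^\#\le\psi_0\ \text{ on }(b,\pi/2].
\end{equation}
Add a constant to $U$ so that $\int_Ee^U=\ell$, and apply \eqref{3.3} to $U^+$. Here $e^c=2^\pi$.

(b) Below, $C$ denotes absolute constants, and $h_0$ is taken large. Normalize so that $\int_Ee^U=\delta h\ell$, where $\delta=\delta(p)\le1/2$ will be chosen. Put
\[
X=\bigl(\sup\nolimits_\bbR U-\tau h\bigr)^+,\qquad Y=1+X/\tau,\qquad V=\tau(h+2\pi)+X-U^+.
\]
By Phragm\'en--Lindel\"of, the superharmonic function $V$ is nonnegative for $|y|<2\pi$. We will subtract a small potential from $U$ to make \eqref{3.1} hold.

Let $J_k=[(k-1)\pi,(k+1)\pi]$ and $m_k=\ell^{-1}\int_{E\cap J_k}e^U$, so that $\sum m_k=2\delta h$. Call $k$ \emph{bad} if $m_k>1$ and $J_k$ contains a window $I'$ with $\int_{I'}U^+>\tau\int_{-b}^bM$. For bad $k$ put $\phi_k=\log m_k$. With sums taken over bad $k$,
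\begin{equation}\label{3.5}
\phi_k\le\log h,\qquad\sum\phi_k\le2\delta h,\qquad\sum\phi_k^2\le2\delta h.
\end{equation}

For bad $k$, choose a finite union $F_k\subset J_k$ of nondegenerate closed intervals that contains $J_k\cap\{U\le\tau h/2\}$ and on which $U\le2\tau h/3$. Let $G_k$ be the Green function of the disk $|z-k\pi|<2\pi$, extended by zero. Let $u_k=\int G_k(\cdot,s)\,d\nu_k(s)$ be the capacitary potential of $F_k$ in this disk. It is continuous and equals $1$ on $F_k$. Since $V\ge\tau h/3$ on $F_k$, we have $u_k\le3V/(\tau h)$ in the disk. By \eqref{2.1} and badness, $V\le8\tau+X$ at some point of $J_k$. As $G_k$ is bounded below on $J_k\times J_k$,
\begin{equation}\label{3.6}
\nu_k(F_k)\le CY/h.
\end{equation}

Now define
\[
N(z)=\log\frac2{|1-(h/z)\sin(z/h)|},\qquad P(z)=\sum\phi_k\int N(z-s)\,d\nu_k(s).
\]
The function $-N$ is subharmonic and at most $|y|/h$. The function $P$ is continuous because the $u_k$ are. By \eqref{3.5} and \eqref{3.6},
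\[
v:=(U-P)^+\in\calV_{\tau'},\qquad\tau'=\tau+C\delta Y/h.
\]
On $\bbR$ we have $N\ge0$ and $|N(x)-2\log^+(h/|x|)|\le C$. So for $s\in J_k$, we have $N(x-s)\ge G_k(x,s)$ when $x\in J_k$, while for all real $x$,
\[
N(x-s)\le2G_k(x,s)+2\log^+\frac h{1+|x-k\pi|}+C.
\]
Thus $P\ge0$ on $\bbR$ and $P\ge\phi_k$ on $F_k$. Each $x$ lies in at most four of the disks, and the squares of the $\log^+$ terms sum to at most $Ch$. By Cauchy--Schwarz, \eqref{3.5} and \eqref{3.6},
\begin{equation}\label{3.7}
P\le C\sqrt\delta\,Y+\eta V\ \text{ on }\bbR,\qquad\eta=\frac{24\log h}{\tau h}\le1.
\end{equation}

We check \eqref{3.1} for $v$, with $\tau'$ and $\psi=2\psi_0$. Each window lies in some $J_k$. If $k$ is not bad, use $v\le U^+$ together with \eqref{3.4} or the second alternative in \eqref{3.1}. If $k$ is bad, then $v\le2(U-\phi_k)^+$ on $J_k$. Indeed, $P\ge\phi_k$ on $F_k$, and $U>\tau h/2\ge2\phi_k$ on $J_k\setminus F_k$. Now apply \eqref{3.4} to $U-\phi_k$.

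Theorem \ref{T3.2} gives $v\le\tau h+C\delta Y+C$ on $\bbR$. If $X>0$, evaluate $U\le v+P$ at a real maximum point of $U$, where $V=2\pi\tau$. By \eqref{3.7},
\[
X\le C+C\sqrt\delta\,(1+X/p).
\]
Fix $\delta$ with $C\sqrt\delta\le p/2$. Then $X\le C$ and $Y\le C_p$. Now \eqref{3.7} gives $U\le v+C_p+(\tau h+X-U)$ on $\bbR$, so $e^U\le C_pe^{\tau h/2}e^{v/2}$. By \eqref{3.3} with $\lambda=1/2$ and \eqref{2.2}, $\int_{I\setminus E}e^U\le C_pe^{\tau h}/\sqrt\tau$. In view of the normalization, this is (b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T1.1}]
Let $\tau=p\sigma$ and $\eps=1/(2+2h)$. For $a\in\bbR$, apply Proposition \ref{P3.3}(a) to
\[
U(z)=p\log|f(z)|+2\log\Bigl|\frac{\sin\eps(z-a)}{\eps(z-a)}\Bigr|\in\calU_{\tau+2\eps}
\]
and the window centered at $a$. The weight multiplying $|f|^p$ is at least $8/\pi^2$ on this window, and its integral over $\bbR$ is $\pi/\eps$. Also $e^{2\eps M}\le e$. Integrating over $a$ gives
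\begin{equation}\label{3.8}
\int_{\bbR\setminus E}|f|^p\le\frac{2^\pi\pi^2e}4\cdot\frac{1+h}\ell\int_{-b}^be^{\tau M}\int_E|f|^p.
\end{equation}
The numerical factor is less than $59.2$, so \eqref{2.2} gives (a).

We have $\sin b\asymp b\asymp1-\gamma$ and $\cos b\asymp\gamma$. Also $Q\ge1$, because $h\ge\sin b\ge1-\gamma$. So \eqref{3.8} and \eqref{2.2} give $\Lambda_p\le C(1+h)Q$, which proves (b) for $h\le h_0$. For $h\ge h_0$, use Proposition \ref{P3.3}(b) instead. Its factor $1/h$ cancels the factor $1/\eps$.
\end{proof}

\section{Periodic Examples}\label{s4}

Our lower bounds come from trigonometric polynomials. In this section $\tau=pn$, and $T_j(\cos\theta)=\cos j\theta$.

\begin{lemma}\label{L4.1}
If $P\ne0$ is a trigonometric polynomial of degree at most $n$, $n\ge1$, and $|P|$ is $\pi$-periodic, then
\[
\Lambda_p(n,\gamma)\ge\int_0^\pi|P|^p\Big/\int_b^{\pi-b}|P|^p.
\]
\end{lemma}

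\begin{proof}
Let $0<\lambda<1$. The complement $E$ of $(\pi/\lambda)\bbZ+(-b,b)$ is thick. Fix a nonzero $g\in PW^p_1$. For small $\eps$, the function $f(x)=P(\lambda x)g(\eps x)$ lies in $PW^p_n$. As $\eps\downarrow0$, the ratio $\int_\bbR|f|^p/\int_E|f|^p$ tends to $\int_0^\pi|P|^p/\int_{\lambda b}^{\pi-\lambda b}|P|^p$. Let $\lambda\uparrow1$.
\end{proof}

\begin{example}[The lower bound in Theorem \ref{T1.2}]\label{E4.2}
Let $q(\xi)=\sum c_j\xi^j$ be a real polynomial with $q(r)\ne0$. For $n\ge2\deg q$, put
\[
P_n=B^{-n}q(B^2)+B^nq(B^{-2})=2\sum_jc_jT_{n-2j}\Bigl(\frac{\cos x}{\cos b}\Bigr).
\]
On the band, $P_n=2\operatorname{Re}\bigl(e^{-in\theta}q(e^{2i\theta})\bigr)$. Averaging over the fast phase gives
\[
\int_b^{\pi-b}|P_n|^p\,dx\to\kappa_p\int_b^{\pi-b}|q(\xi)|^p\,dx.
\]
On $(-b,b)$ the term $B^nq(B^{-2})$ stays bounded, so Laplace's method gives
\[
\int_{-b}^b|P_n|^p\,dx\sim|q(r)|^p\sqrt{2\pi\sin b/\tau}\;e^{\tau h}.
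\]
Let $q$ approach $D(\lambda\xi)^{1/p}$ uniformly on the closed disk, and then let $\lambda\uparrow1$. Since $|1-\lambda\xi|\ge\sqrt\lambda\,|1-\xi|$ for $|\xi|=1$, dominated convergence shows that $\int|q|^pdx\to\int_b^{\pi-b}w\,dx=1$. Also $|q(r)|^p\to D(r)$. By Lemma \ref{L4.1} and \eqref{2.4},
\begin{equation}\label{4.1}
\liminf_{n\to\infty}\sqrt{pn}\,e^{-pnh}\Lambda_p(n,\gamma)\ge A.
\end{equation}

For $p=2$, the largest ratio in Lemma \ref{L4.1} among polynomials $\sum_{j=0}^na_je^{i(2j-n)x}$ is $1/\mu_n$. The $P_n$ have this form, which justifies Remark 1 after Theorem \ref{T1.2}.
\end{example}

\begin{example}[The lower bound in Theorem \ref{T1.1}(b)]\label{E4.3}
Let $m=\lceil2/p\rceil$, $k=\lceil1/b\rceil$ and $d=m(k-1)$. If $d>0$, then $b<1$ and $h\le\tan b\le2b$. So in all cases $dh\le2m$. If $n<d$, then $\gamma>1-2/\pi$ and $Q\le C_p$, and the bound follows from $\Lambda_p\ge1$. If $n\ge d$, take
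\[
P(x)=\Bigl(\frac{\sin kx}{k\sin x}\Bigr)^mT_{n-d}\Bigl(\frac{\cos x}{\cos b}\Bigr).
\]
On the band, $|P|^p\le(k\sin x)^{-2}$, so $\int_b^{\pi-b}|P|^p\le2b^2\cot b\le Cb\gamma$. For $|x|\le b/2$, the first factor is at least $(2/\pi)^m$ and the second is at least $\frac12e^{(n-d)M}$. The formula for $M'$ gives $M\ge h-Cx^2/b$ there. Hence
\[
\int_{-b}^b|P|^p\ge c_p\,b\,(1+\tau b)^{-1/2}e^{\tau h}.
\]
Lemma \ref{L4.1} gives $\Lambda_p(n,\gamma)\ge c_pQ$, and Theorem \ref{T1.1} is proved.
\end{example}

\section{Exact Asymptotics}\label{s5}

Fix $p$ and $\gamma$. In view of \eqref{4.1}, it remains to prove that
\[
L:=\limsup_{\sigma\to\infty}\sqrt{p\sigma}\,e^{-p\sigma h}\Lambda_p(\sigma,\gamma)\le A.
\]
We know that $0<L<\infty$. Fix $L'\in(0,L)$. We first select nearly extremal functions with real zeros and show that their sets converge to $\fre$. The oscillation between the zeros then produces the factor $\kappa_p$, and Jensen's inequality produces $D(r)$.

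\begin{lemma}\label{L5.1}
There are $K\ge1$, $\sigma_j\to\infty$, thick sets $E_j$, and $f_j\in PW^p_{\sigma_j}$ that are real on $\bbR$ and have only real zeros, such that, with $\tau_j=p\sigma_j$,
\begin{equation}\label{5.1}
\int_{E_j}|f_j|^p=1,\qquad\int_{-K}^K|f_j|^p>L'\,\tau_j^{-1/2}e^{\tau_jh}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eps>0$, $g\in PW^p_\eps$ with $\int|g|^p=1$, and $K$ such that $\vartheta=\int_{-K}^K|g|^p$ obeys $\vartheta e^{-p\eps h}L>L'$. Suppose $\int_\bbR|f|^p>\lambda\int_E|f|^p$. Integrating over $a$ shows that, for some $a$, the function $f_a=f\,g(\cdot-a)\in PW^p_{\sigma+\eps}$ satisfies
\[
\int_{a-K}^{a+K}|f_a|^p>\vartheta\lambda\int_E|f_a|^p.
\]
After translating and normalizing, we get \eqref{5.1}.

Real zeros are obtained by the usual Hermite--Biehler argument. For $f\in PW^p_\sigma$, the function $e^{i\sigma z}f$ is bounded in the upper half-plane. Its inner factor is $e^{icz}$, $c\ge0$, times a meromorphic Blaschke product. Let $F$ be $f$ divided by this inner factor, and let $\widetilde F(z)=\overline{F(\bar z)}$. Then $F\in PW^p_\sigma$ and $|F|=|f|$ on $\bbR$. Since $e^{i\sigma z}F$ is outer, $|\widetilde F|\le|F|$ in the upper half-plane. So each real entire function $F_\alpha=e^{i\alpha}F+e^{-i\alpha}\widetilde F$ has only real zeros or vanishes identically. On $\bbR$, the mean of $|F_\alpha|^p$ over $\alpha$ is $\kappa_p|f|^p$. Hence a strict inequality $\int_{-K}^K|f|^p>\lambda\int_E|f|^p$ passes to some $F_\alpha$.
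\end{proof}

The next lemma is the equality case of the Baernstein--Fryntov bound.

\begin{lemma}\label{L5.2}
Let $u\ge0$ be subharmonic on $\bbC$, with $u(0)\ge h$ and $u^*(l+iy)\le\int_{-l}^lM(x+iy)\,dx$ for all $0\le l\le\pi/2$ and $y\in\bbR$. Then $u=M$.
\end{lemma}

\begin{proof}
We first note a fact that is also needed below. If $u$ is a locally bounded subharmonic function, then $y\mapsto u(\cdot+iy)$ is locally Lipschitz as a map into $L^1_{\rm loc}(\bbR)$, with constants depending only on the local bounds for $u$. This follows from the Riesz decomposition and
\[
\int_\bbR\bigl|\log|x+iy|-\log|x+iy'|\bigr|\,dx\le\pi|y-y'|.
\]

So $Z(l+iy)=\int_{-l}^l(u-M)(x+iy)\,dx$ is continuous. It is subharmonic on $\Sigma$, and $Z\le0$. Since $M$ is harmonic for $|z|<b$,
\[
0\le\pi b^2\bigl(u(0)-h\bigr)\le\int_{-b}^bZ\bigl(\sqrt{b^2-y^2}+iy\bigr)\,dy.
\]
Thus $Z$ vanishes at interior points, and $Z\equiv0$.

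Next, $z\mapsto\int_{-\pi/2}^{\pi/2}(u-M)(z+s)\,ds$ is subharmonic and nonpositive in each half-plane, and it vanishes on the imaginary axis. So it vanishes identically. Hence $u$ is harmonic and $\pi$-periodic off $\bbR$.

Finally, for $y\ne0$ and $l\le\pi/2$, the function $s\mapsto\int_{s-l}^{s+l}u(x+iy)\,dx$ is maximal at $s=0$. Therefore $u(l+iy)=u(-l+iy)$, and $\partial Z/\partial l=0$ shows that both equal $M(l+iy)$. So $u=M$ off $\bbR$, and hence everywhere.
\end{proof}

Write $U_j=p\log|f_j|$.

\begin{proposition}\label{P5.3}
After passing to a subsequence, translating and enlarging $K$, we have \eqref{5.1} and the following.

{\rm(a)} $U_j\le\tau_j(M+o(1))$ uniformly on compact subsets of $\bbR$.

{\rm(b)} $|(E_j\triangle\fre)\cap[-R_j,R_j]|\to0$ for some $R_j\to\infty$.

{\rm(c)} Each open subinterval of $\fre$ contains a zero of $f_j$ for all large $j$.
\end{proposition}

\begin{proof}
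Let $u_j=\tau_j^{-1}(U_j+\log\ell)^+$. By \eqref{3.4}, Theorem \ref{T3.2} applies to $\tau_ju_j$ with $\psi=\psi_0$. In particular, $0\le u_j\le h+|y|+o(1)$. By the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{\rm loc}(\bbC)$ to a subharmonic $u\ge0$, and
\begin{equation}\label{5.2}
\limsup_j\,\sup_S(u_j-\phi)\le\sup_S(u-\phi)
\end{equation}
for compact $S$ and continuous $\phi$. By the fact noted in the last proof, $u_j\to u$ in $L^1_{\rm loc}$ on every horizontal line. So \eqref{3.2} gives $u^*(l+iy)\le\int_{-l}^lM(x+iy)\,dx$.

By \eqref{5.1} and \eqref{5.2}, $u\ge h$ at some point of $[-K,K]$. Move that point to $0$ and double $K$. Lemma \ref{L5.2} gives $u=M$, and (a) follows from \eqref{5.2}.

Since $\int_{E_j}u_j\le1/\tau_j$, we have $\int_{E_j\cap[-R,R]}M\to0$ for each $R$. As $M>0$ off $\fre$, it follows that $|(E_j\setminus\fre)\cap[-R,R]|\to0$. Every window meets $E_j$ in at least the measure in which it meets $\fre$, so the same holds for $\fre\setminus E_j$. Letting $R_j$ grow slowly gives (b).

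If (c) fails on an interval $J$, then along a subsequence the functions $(U_j+\log\ell)/\tau_j$ are harmonic and uniformly bounded above in the disk with diameter $J$. A further subsequence converges locally uniformly to $-\infty$ or to a harmonic function. The positive part of the limit is $M$, which is positive off $\bbR$. So $M$ is harmonic in this disk. That is impossible, since $M$ attains its minimum on $J$.
\end{proof}

For integers $t\ge1$, define the truncations
\[
U_{j,t}=\max\bigl(-t,\min(U_j,t)\bigr)\quad\text{on }\bbR.
\]
Pass to a diagonal subsequence such that, for each $t$, as $j\to\infty$,
\[
U_{j,t}\to g_t,\qquad\min(e^{U_j},e^t)\to m_t\qquad\text{weak-$*$ in }L^\infty(\fre).
\]
The functions $m_t$ increase to a limit $m$. By \eqref{5.1}, Proposition \ref{P5.3}(b) and convexity of the exponential,
\begin{equation}\label{5.3}
\int_\fre m\,dx\le1,\qquad e^{g_t}\le m+e^{-t}.
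\end{equation}
Because the zeros are real, the second inequality can be improved.

\begin{proposition}\label{P5.4}
Almost everywhere on $\fre$, $\limsup_{t\to\infty}e^{g_t}\le m/\kappa_p$.
\end{proposition}

\begin{proof}
Let $\Phi(s)=e^s-1-s$, so that $\Phi(s)\ge\max(0,|s|-1)$. Fix $c\in\bbR$ and $\eta>0$. We will find $t_0$ such that, for $t\ge t_0$ and every compact interval $J$ in the interior of a band,
\begin{equation}\label{5.4}
\liminf_j\int_J\Phi(U_{j,t}-c)\,dx\ge(\log\kappa_p-\eta)|J|.
\end{equation}
This implies that, almost everywhere,
\[
g_t\le c-1+e^{-c}(m+e^{-t})-\log\kappa_p+\eta.
\]
Letting $t\to\infty$, then $\eta\to0$, and taking the infimum over rational $c$ proves the proposition.

For $0<\beta<1/6$, define $q$ on $[0,1]$ by
\[
q(s)=\frac1{\kappa_p}\Bigl|2\sin\frac{\pi(s-\beta)}{1-2\beta}\Bigr|^p\ \text{ on }[\beta,1-\beta],\qquad q=1\ \text{ elsewhere}.
\]
Then $\int q=1$, so $H:=\int q\log q\ge0$. Let $\chi\in C^1[0,1]$ solve $\chi''=1-q$ with $\chi=0$ near $0$. The function $1-q$ is symmetric about $1/2$ and has mean zero. On $(\beta,1/2)$ it is first positive and then negative. Hence $\chi\ge0$, with support $[\beta,1-\beta]$. Integrating by parts and using $\int_0^1\log(2\sin\pi s)\,ds=0$, we get
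\[
p\int_0^1\frac{\pi^2\chi(s)}{\sin^2\pi s}\,ds-H=\int_0^1q\log\frac{|2\sin\pi s|^p}q\,ds\longrightarrow\log\kappa_p\qquad(\beta\downarrow0).
\]
Since $\pi^2/\sin^2\pi s=\sum_{i\in\bbZ}(s-i)^{-2}$, we can fix $\beta$ and $N$ so that
\begin{equation}\label{5.5}
a:=p\sum_{|i|\le N}\int_0^1\frac{\chi(s)}{(s-i)^2}\,ds\ge H+\log\kappa_p-\eta.
\end{equation}
Choose $t_0$ with $\beta(t_0/2-|c|-1)\ge3a$, and let $t\ge t_0$.

List the zeros of $f_j$, with multiplicity, as $\dots\le x_k\le x_{k+1}\le\cdots$. By Hadamard's factorization, $U_j''(x)=-p\sum_k(x-x_k)^{-2}$ between zeros. For $[x_k,x_{k+1}]\subset J$ and large $j$, put
\[
\delta_k=x_{k+1}-x_k,\qquad d_{k,i}(s)=|x_k+s\delta_k-x_{k+i}|,\quad|i|\le N.
\]
We claim that
\begin{multline}\label{5.6}
\int_{x_k}^{x_{k+1}}\Phi(U_{j,t}-c)\,dx\\
\ge-H\delta_k+p\sum_{|i|\le N}\int_0^1\chi(s)\Bigl[\frac{3\delta_k}{|s-i|^2}-\frac{2d_{k,i}(s)}{|s-i|^3}\Bigr]ds.
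\end{multline}
This is trivial if $\delta_k=0$. Otherwise, let $V(s)=U_j(x_k+s\delta_k)$, a concave function, and let $V_t$ be its truncation.

Suppose first that $|V|\le t$ on $[\beta,1-\beta]$. Young's inequality says that $\Phi(u)\ge(q-1)u-q\log q+q-1$. Therefore
\[
\int_0^1\Phi(V_t-c)\,ds\ge-H-\int_0^1\chi V''ds\ge-H+p\sum_{|i|\le N}\int_0^1\frac{\chi\,\delta_k^2}{d_{k,i}^2}\,ds.
\]
Multiply by $\delta_k$ and use the arithmetic--geometric mean inequality in the form $\delta^3/d^2+2d/\rho^3\ge3\delta/\rho^2$, with $\rho=|s-i|$. This gives \eqref{5.6}.

In the remaining case, $|V_t|\ge t/2$ on an interval of length at least $\beta$. Indeed, if $V<-t$ at a point of $[\beta,1-\beta]$, then by concavity $V<-t$ on one whole side of that point. If instead $V\ge-t$ on $[\beta,1-\beta]$ and $V>t$ at one of its points, then $V\ge t/2$ on a quarter of that interval. So the left side of \eqref{5.6} is at least $3a\delta_k$, while the right side is at most $3a\delta_k$. The claim is proved.

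Now sum \eqref{5.6} over the intervals $[x_k,x_{k+1}]\subset J$. By Proposition \ref{P5.3}(c), the largest spacing of zeros in a neighborhood of $J$ tends to $0$. Each $d_{k,i}(s)$ is a combination of $\delta_{k-N},\dots,\delta_{k+N}$, with nonnegative coefficients that do not depend on $k$ and add up to $|s-i|$. Hence
\[
\sum_k\delta_k\to|J|,\qquad\sum_kd_{k,i}(s)\to|s-i|\,|J|\quad\text{uniformly in }s.
\]
The sum of the right sides of \eqref{5.6} therefore tends to $(a-H)|J|$, and \eqref{5.5} gives \eqref{5.4}.
\end{proof}

The last ingredient bounds $f_j$ off $\fre$ in terms of $g_t$. Proposition \ref{P5.3}(b) comes with no rate of convergence, so we cannot simply replace $E_j$ by $\fre$. A second use of the Comparison Theorem avoids the need for a rate.

\begin{proposition}\label{P5.5}
There are numbers $\eps_t$, tending to $0$ as $t\to\infty$, such that
\[
L'\le e^{\eps_t}\sqrt{2\pi\sin b}\sum_{|k|\le K}\exp\int g_t\,d\omega_{k\pi}.
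\]
\end{proposition}

\begin{proof}
Fix $t$. Let $F_j$ be the set
\[
\{x\in\bbR:U_j(x)\le t\}\cap\bigl(\fre\cup\{|x|\ge R_j\}\bigr)
\]
with its isolated points removed. It is a finite union of closed intervals, two of them unbounded. By \eqref{5.1} and Proposition \ref{P5.3}(b), for large $j$,
\begin{equation}\label{5.7}
|E_j\setminus F_j|\le2e^{-t},\qquad|(\fre\setminus F_j)\cap[-R_j,R_j]|\le3e^{-t}.
\end{equation}
Let $H_j$ be the bounded continuous function on $\bbC$ that is harmonic off $F_j$ and equals $U_{j,t}$ on $F_j$. Then $|H_j|\le t$. The function
\[
v_j=(U_j-H_j)^+
\]
is nonnegative, is subharmonic off $F_j$, and vanishes on $F_j$. So it is subharmonic on $\bbC$, and $v_j\in\calV_{\tau_j}$.

For every window $I$ and $s\ge0$, \eqref{5.1} and \eqref{5.7} give
\[
|\{x\in I:v_j>s\}|\le2b+\min(2e^{-t},e^{t-s}).
\]
Hence $(v_j)_I^\#(b+d)$ vanishes for $d>e^{-t}$, and it is at most $t+\log(1/d)$ for smaller $d>0$. So Theorem \ref{T3.2} applies with
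\[
\psi_t(x)=4\log^+\frac{e^{-t/2}}{x-b}.
\]
The corresponding constant $c_t=\frac\pi2\int\psi_t\,d\omega_0$ tends to $0$ as $t\to\infty$, by dominated convergence. For $0<\rho\le b/2$, let $S_k=[k\pi-\rho,k\pi+\rho]$. Since $U_j\le v_j+H_j$, \eqref{3.3} and \eqref{2.2} give
\begin{equation}\label{5.8}
\int_{S_k}|f_j|^p\le e^{c_t}\sqrt{2\pi\sin b/\tau_j}\;e^{\tau_jh}\exp\max_{S_k}H_j.
\end{equation}

The functions $H_j(z)$ and $\int U_{j,t}\,d\omega_z$ are harmonic in $\{|z|<R_j\}\setminus\fre$. They differ by at most $2t$, and they agree on $\fre\cap F_j$. In this domain, the harmonic measure of the circle $|z|=R_j$ tends to zero locally uniformly as $j\to\infty$. For $x\in S_k$, Harnack's inequality gives $\omega_x\le\frac{b+\rho}{b-\rho}\,\omega_{k\pi}$. The maximum principle, \eqref{2.5} and \eqref{5.7} now yield
\begin{equation}\label{5.9}
\limsup_j\,\max_{S_k}H_j\le\int g_t\,d\omega_{k\pi}+C_\gamma\,t\,(e^{-t/2}+\rho).
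\end{equation}

By Proposition \ref{P5.3}(a), the part of $[-K,K]$ outside the sets $S_k$ contributes at most $e^{\tau_j(M(\rho)+o(1))}$ to the second integral in \eqref{5.1}. This is negligible, since $M(\rho)<h$. Combine \eqref{5.1}, \eqref{5.8} and \eqref{5.9}, let $j\to\infty$, and then let $\rho\downarrow0$. The claim follows with $\eps_t=c_t+C_\gamma te^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
By Jensen's inequality and \eqref{2.4},
\[
\exp\int g_t\,d\omega_{k\pi}\le D(r)\int\frac{e^{g_t}}w\,d\omega_{k\pi}.
\]
Let $\zeta=w^{-1}\sum_{|k|\le K}d\omega_{k\pi}/dx$. By the definition of $w$, we have $0\le\zeta\le1$. Also $\zeta\in L^1(\fre)$, because $w$ is bounded below. Proposition \ref{P5.5} gives
\[
L'\le e^{\eps_t}\sqrt{2\pi\sin b}\;D(r)\int_\fre e^{g_t}\zeta\,dx.
\]
By \eqref{5.3}, the integrands are dominated by the integrable function $m+\zeta$. Let $t\to\infty$, and use Fatou's lemma, Proposition \ref{P5.4}, \eqref{5.3} and \eqref{2.4}:
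\[
L'\le\frac{\sqrt{2\pi\sin b}\;D(r)}{\kappa_p}\int_\fre m\,dx\le A.
\]
Since $L'<L$ was arbitrary, $L\le A$. Together with \eqref{4.1}, this proves the theorem.
\end{proof}

\end{document}
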